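\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}

\title{A Short Proof of Sharp Nonremovability for H\"older Continuous
Quasiregular Mappings in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\alpha<1$ and $K\geq1$, the critical dimension in the removability
problem for planar $\alpha$-H\"older continuous $K$-quasiregular mappings is
$d=2\frac{1+\alpha K}{1+K}$. Clop and Uriarte-Tuero proved that some compact
set with $0<\cH^d(E)<\infty$ fails to be removable. We give a short,
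self-contained proof. The extremal quasiconformal mapping is defined by a
functional equation, which yields its H\"older exponent by induction on the
scale. The same estimate, in the degenerate case $K=\infty$, supplies the
lower bounds for Hausdorff measure.
\end{abstract}

\section{Introduction}

For $0<\alpha\leq1$, write $\Lip_\alpha(\C)$ for the class of functions
$f:\C\to\C$ that admit a constant $C$ with
\[
|f(z)-f(w)|\leq C\,|z-w|^\alpha\qquad\text{for }|z-w|<1.
\]
When $\alpha<1$, a theorem of Dol\v zenko \cite{Do} describes the removable
singularities of the analytic functions in this class: analyticity off a
compact set $E$ forces analyticity everywhere exactly when
$\cH^{1+\alpha}(E)=0$.

We are concerned with the quasiregular version of this problem. A continuous
function $f\in W^{1,2}_{loc}(\Omega)$ is \emph{$K$-quasiregular} on the open
set $\Omega$ if
\[
|\overline\partial f|\leq\frac{K-1}{K+1}\,|\partial f|
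\qquad\text{almost everywhere in }\Omega,
\]
and \emph{$K$-quasiconformal} if it is also a homeomorphism. A compact set $E$
is \emph{nonremovable for $\alpha$-H\"older continuous $K$-quasiregular
mappings} if some $f\in\Lip_\alpha(\C)$ is $K$-quasiregular on $\C\setminus E$
but not on $\C$. Clop found the critical index $d=2\frac{1+\alpha K}{1+K}$. He
proved that nonremovable sets have $\cH^d(E)>0$ \cite{C1}, and that they occur
in every dimension above $d$ \cite{C2}. The borderline case was settled by
Clop and Uriarte-Tuero \cite{CU}, and our purpose is to give a simpler proof
of their result.

\begin{thm}[Clop and Uriarte-Tuero]\label{main}
For every $\alpha\in(0,1)$ and every $K\geq1$, some compact set $E\subset\C$
is nonremovable for $\alpha$-H\"older continuous $K$-quasiregular mappings and
satisfies
\[
0<\cH^d(E)<\infty,\qquad d=2\,\frac{1+\alpha K}{1+K}.
\]
\end{thm}

For $K=1$, nonremovability is exhibited by the Cauchy transform of a measure
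with growth $1+\alpha$. For $K>1$, one composes a Cauchy transform $g$ with a
$K$-quasiconformal mapping $\phi$ that enlarges $E$ as much as possible. By
Astala's theorem \cite{A}, the image of a set of dimension $t$ has dimension
at most
\[
t'=\frac{2Kt}{2+(K-1)t}.
\]
Since $(d'-1)\frac{d}{d'}=\alpha$, the function $g\circ\phi$ will do, provided
that $0<\cH^d(E)<\infty$ and
\begin{enumerate}
\item[(i)] $\phi(E)$ carries a nonzero measure with growth $d'$;
\item[(ii)] $\phi$ is H\"older continuous with exponent $d/d'$.
\end{enumerate}
This scheme comes from \cite{C2,CU}, and we keep it. In \cite{CU}, which
contains the only earlier proof of Theorem \ref{main} known to us, (i) and
(ii) are separate tasks. The first, together with $\cH^d(E)>0$, is imported
from the work of Uriarte-Tuero \cite{U} on the $BMO$ problem. The second is
obtained by bounding the integral of the Jacobian of $\phi$ over an arbitrary
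disk. That bound uses the doubling property of the Jacobian and four cases,
with subcases, for the position of the disk relative to the Cantor
construction.

Two observations shorten the argument. First, although the sets of \cite{U}
are not self-similar, the mapping can be taken to be. It then satisfies a
functional equation, and (ii) follows by a few lines of induction, with no use
of quasiconformality. Second, for this very reason the estimate remains true
for $K=\infty$, when the radial stretchings collapse annuli to circles. The
resulting H\"older map sends the Cantor set onto a set of positive area, and
pulling back area gives both (i) and $\cH^d(E)>0$. Thus one elementary
estimate does the work of both tasks.

The building blocks are not new. Our sets, including the choice of radii, are
instances of those in \cite{U}, which refine a construction in \cite{ACMOU}.
Radial maps on packings of full measure appear in \cite{IM}, and are iterated
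in \cite{HZ}. Such packings were brought into Uriarte-Tuero's construction in
\cite{TU,ACTUV} (see also \cite{B}); there one also finds the measure that
splits mass according to area, and the approximation by finite packings used
in Step 3 below. Building a quasiconformal mapping by conjugation with two
systems of similarities goes back to Gehring and V\"ais\"al\"a \cite{GV}, and
the use of the contraction principle is in the spirit of Hutchinson \cite{H}.

As for notation, $D(z,r)$ is the open disk with center $z$ and radius $r$,
$\D=D(0,1)$, and $|A|$ stands for Lebesgue measure. The symbol $\lesssim$
hides a constant independent of the points and radii involved. A measure $\nu$
has \emph{growth $t$} when $\nu(D(z,r))\lesssim r^t$ for all $z\in\C$ and
$r>0$. From quasiconformal theory we need three textbook facts
\cite{LV,AIM}.
\begin{enumerate}
\item[(Q1)] A homeomorphism of $\C$ that is $K$-quasiconformal off finitely
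many circles is $K$-quasiconformal.
\item[(Q2)] A nonconstant uniform limit of $K$-quasiconformal homeomorphisms
of $\C$ is a $K$-quasiconformal homeomorphism of $\C$.
\item[(Q3)] A bounded quasiregular mapping on $\C$ is constant.
\end{enumerate}

Section \ref{construction} defines the sets and the mappings. Section
\ref{holder} contains the H\"older estimate and its consequence for measures,
and Section \ref{final} deduces Theorem \ref{main}.

\section{The self-similar construction}\label{construction}

We replace a dimension $t$ by the parameter $p=2/t$. If $q=2/t'$, the relation
between $t$ and $t'$ becomes $p-1=K(q-1)$, so that $q=1$ corresponds to
$K=\infty$.

\begin{thm}\label{sets}
There are compact sets $E_p\subset\D$, for $p\geq1$, and continuous maps
$\phi_{p,q}:\C\to\C$ equal to the identity off $\D$, for $p>1$ and
$1\leq q\leq p$, with the following properties.
\begin{enumerate}
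\item[(a)] $\cH^{2/p}(E_p)<\infty$, and $|E_1|>0$.
\item[(b)] $\phi_{p,q}$ maps $E_p$ homeomorphically onto $E_q$.
\item[(c)] If $q>1$, then $\phi_{p,q}$ is $K$-quasiconformal with
$K=\frac{p-1}{q-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Vitali's covering theorem there are pairwise disjoint closed disks
$P_j=\overline{D(a_j,R_j)}\subset\D$, $j=1,2,\dots$, with
\[
R_j\leq\tfrac12,\qquad\sum_jR_j^2=1.
\]
This packing is fixed for the rest of the paper. For $p\geq1$ put
\[
T_{p,j}(z)=a_j+R_j^p\,z,
\]
so that $T_{p,j}(\overline\D)\subset P_j$.

\medskip\noindent
\textbf{Step 1. The sets.} Choose integers $N_n$ such that
$c_n=\sum_{j\leq N_n}R_j^2\geq1-4^{-n}$. Let $W_n$ be the finite set of
multiindices $J=(j_1,\dots,j_n)$ with $j_k\leq N_k$ for each $k$, and define
\[
G_{p,J}=T_{p,j_1}\circ\dots\circ T_{p,j_n}(\overline\D),\qquad
E_p=\bigcap_{n=1}^\infty\ \bigcup_{J\in W_n}G_{p,J}.
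\]
The disks $G_{p,J}$, $J\in W_n$, are pairwise disjoint, and each lies in the
disk obtained by deleting its last index. The radius of $G_{p,J}$ is $R_J^p$,
where $R_J=R_{j_1}\cdots R_{j_n}\leq2^{-n}$. Moreover
\[
\sum_{J\in W_n}(R_J^p)^{2/p}=\sum_{J\in W_n}R_J^2=c_1\cdots c_n
\in\left[\tfrac23,1\right].
\]
Hence $\cH^{2/p}(E_p)<\infty$ and $|E_1|\geq\frac23\pi$, which is (a).

\medskip\noindent
\textbf{Step 2. The mapping.} Let $\gamma=\frac{q-1}{p-1}\in[0,1]$ and
\[
h(z)=\begin{cases}z,&|z|\leq1,\\ z\,|z|^{\gamma-1},&|z|\geq1.\end{cases}
\]
For $|z|>1$ the singular values of $Dh(z)$ are $|z|^{\gamma-1}$ and
$\gamma|z|^{\gamma-1}$. So $h$ is $1$-Lipschitz, and it is
$\frac1\gamma$-quasiconformal if $\gamma>0$.

Let $\cF$ be the set of continuous maps $\psi:\C\to\C$ with
$\psi(\overline\D)\subset\overline\D$ and $\psi=\id$ off $\D$. It is complete
in the uniform metric. For $\psi\in\cF$ define
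\[
\Lambda\psi=\begin{cases}
T_{q,j}\circ h\circ\psi\circ T_{p,j}^{-1}&\text{on }P_j,\quad j=1,2,\dots,\\
\id&\text{elsewhere.}
\end{cases}
\]
This map sends $T_{p,j}(\overline\D)$ into $T_{q,j}(\overline\D)$. On the rest
of $P_j$ it does not depend on $\psi$: as $q-p\gamma=1-\gamma$,
\begin{equation}\label{annulus}
\Lambda\psi(a_j+re^{is})=a_j+R_j^{1-\gamma}r^\gamma e^{is},
\qquad R_j^p\leq r\leq R_j.
\end{equation}
In particular $\Lambda\psi$ maps $P_j$ into itself and fixes $\partial P_j$
pointwise. Let $\Lambda_m\psi$ equal $\Lambda\psi$ on $P_1,\dots,P_m$ and the
identity elsewhere. Then $\Lambda_m\psi\in\cF$, and
$\Lambda_m\psi\to\Lambda\psi$ uniformly because $R_j\to0$. Thus
$\Lambda\psi\in\cF$.

Since $h$ is $1$-Lipschitz and $R_j^q\leq\frac12$, the operator $\Lambda$ is a
contraction of $\cF$. We let $\phi=\phi_{p,q}=\lim_n\Lambda^n(\id)$ be its
fixed point, so that
\begin{equation}\label{functional}
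\phi=T_{q,j}\circ h\circ\phi\circ T_{p,j}^{-1}\qquad\text{on }P_j.
\end{equation}

It follows that $\phi\circ T_{p,j}=T_{q,j}\circ\phi$ on $\overline\D$, and
therefore $\phi(G_{p,J})\subset G_{q,J}$ for all $J$. Through the nested disks
containing them, the points of $E_p$ correspond bijectively to the infinite
sequences $(j_k)$ with $j_k\leq N_k$. So do the points of $E_q$, and $\phi$
preserves the sequence. Hence $\phi:E_p\to E_q$ is a continuous bijection of
compact sets, which proves (b).

\medskip\noindent
\textbf{Step 3. Quasiconformality.} Suppose $q>1$, so that $\gamma=1/K$. The
$K$-quasiconformal members of $\cF$ form a subset $\cQ$, which is closed by
(Q2). If $\psi\in\cQ$, then $h\circ\psi$ is a homeomorphism of $\C$ that
equals $\psi$ on $\D$ and $h$ off $\D$. Consequently $\Lambda_m\psi$ is a
homeomorphism that is $K$-quasiconformal off $2m$ circles, and
$\Lambda_m\psi\in\cQ$ by (Q1). Letting $m\to\infty$ gives
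$\Lambda(\cQ)\subset\cQ$. As $\id\in\cQ$, we conclude that $\phi\in\cQ$.
\end{proof}

\section{The H\"older exponent of $\phi$}\label{holder}

The following estimate is the heart of the proof. Note that $q=1$ is allowed.

\begin{thm}\label{exponent}
If $p>1$ and $1\leq q\leq p$, then $\phi=\phi_{p,q}$ belongs to
$\Lip_{q/p}(\C)$.
\end{thm}

Two points in the same disk $P_j$ can be rescaled by means of
\eqref{functional}. All other pairs obey a Lipschitz bound.

\begin{lemma}\label{separated}
There is a constant $L=L(p)$ such that $|\phi(z)-\phi(w)|\leq L\,|z-w|$
whenever no disk $P_j$ contains both $z$ and $w$.
\end{lemma}

\begin{proof}
Put $A=2/(1-2^{1-p})$. By symmetry and the triangle inequality, it suffices to
show that $|\phi(z)-z|\leq A|z-w|$ and to take $L=1+2A$. If $z$ lies in no
$P_j$, then $\phi(z)=z$. So let $z\in P_j$ and $r=|z-a_j|$. Since
$w\notin P_j$, we have $R_j-r\leq|z-w|$. If $r\geq R_j^p$, then
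\eqref{annulus} gives
\[
|\phi(z)-z|=R_j^{1-\gamma}r^\gamma-r\leq R_j-r.
\]
If $r<R_j^p$, then $r\leq2^{1-p}R_j$, and since $\phi(z)\in P_j$ we get
$|\phi(z)-z|\leq2R_j\leq A(R_j-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Let $\theta=q/p$. Then $\gamma\leq\theta\leq1$, so
$\|Dh(\zeta)\|\leq|\zeta|^{\theta-1}$ for $|\zeta|\neq0,1$. On a segment
$[z,w]$ we have $|\zeta|\geq s$, where $s$ is the distance from $\zeta$ to the
point of the segment nearest the origin. Hence
\begin{equation}\label{hholder}
|h(z)-h(w)|\leq2\int_0^{|z-w|}s^{\theta-1}\,ds=\frac2\theta\,|z-w|^\theta.
\end{equation}

Set $F=h\circ\phi$ and $M=\max\{L,\,4+2/\theta\}$. We show by induction on
$n\geq0$ that
\begin{equation}\label{induction}
|F(z)-F(w)|\leq M\,|z-w|^\theta\qquad\text{if }|z-w|\geq2^{-n}.
\end{equation}
For $n=0$ this follows from \eqref{hholder}, because $|F-h|\leq2$ on $\C$.
Assume \eqref{induction} for some $n$, and let $2^{-n-1}\leq|z-w|<1$. As $h$
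is $1$-Lipschitz, it is enough to check that
\begin{equation}\label{phiholder}
|\phi(z)-\phi(w)|\leq M\,|z-w|^\theta.
\end{equation}
If no $P_j$ contains both points, Lemma \ref{separated} gives
\eqref{phiholder}. If $z,w\in P_j$, then $z'=T_{p,j}^{-1}(z)$ and
$w'=T_{p,j}^{-1}(w)$ satisfy $|z'-w'|=R_j^{-p}|z-w|\geq2^{-n}$. By
\eqref{functional} and the induction hypothesis,
\[
|\phi(z)-\phi(w)|=R_j^q\,|F(z')-F(w')|
\leq M\,R_j^{q-p\theta}\,|z-w|^\theta=M\,|z-w|^\theta.
\]
This closes the induction, and along the way \eqref{phiholder} has been proved
for all $z,w$ with $0<|z-w|<1$.
\end{proof}

The degenerate case $q=1$ now provides the measures we need.

\begin{cor}\label{measure}
For each $p>1$, the set $E_p$ carries a nonzero finite Borel measure $\nu_p$
with growth $2/p$. In particular, $0<\cH^{2/p}(E_p)<\infty$.
\end{cor}

\begin{proof}
Since $\phi_{p,1}:E_p\to E_1$ is a homeomorphism, the formula
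\[
\nu_p(B)=|\phi_{p,1}(B\cap E_p)|
\]
defines a Borel measure, of total mass $|E_1|\in(0,\pi]$. If $r<\frac12$,
Theorem \ref{exponent} shows that $\phi_{p,1}(D(z,r))$ has diameter
$\lesssim r^{1/p}$, so $\nu_p(D(z,r))\lesssim r^{2/p}$. For $r\geq\frac12$ the
same bound holds because the total mass is finite. Any cover of $E_p$ by disks
of radii $r_i$ therefore satisfies $|E_1|\lesssim\sum_ir_i^{2/p}$, whence
$\cH^{2/p}(E_p)>0$. Finiteness is Theorem \ref{sets}(a).
\end{proof}

\begin{remark}
Let $0<t<2$ and $K\geq1$, and take $p=2/t$, $q=2/t'$. Then $\phi_{p,q}$ is
$K$-quasiconformal, lies in $\Lip_{t/t'}(\C)$, and maps a set of positive and
finite $\cH^t$ measure onto one of positive and finite $\cH^{t'}$ measure. So
we have also reproved the distortion theorem of \cite{U} on which \cite{CU}
relies.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{final}

The last ingredient is a classical estimate for the Cauchy transform
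\cite{Do,Ca}, whose proof we include.

\begin{lemma}\label{cauchy}
Let $0<\beta<1$, and let $\nu\neq0$ be a positive measure with growth
$1+\beta$, carried by a compact set $S$. Then
\[
g(z)=\int\frac{d\nu(\zeta)}{z-\zeta}
\]
is bounded, nonconstant and holomorphic off $S$, and
$|g(z)-g(w)|\lesssim|z-w|^\beta$ for all $z,w\in\C$.
\end{lemma}

\begin{proof}
Summing the growth condition over dyadic annuli centered at $z$ gives
\[
\int_{D(z,r)}\frac{d\nu(\zeta)}{|z-\zeta|}\lesssim r^\beta,\qquad
\int_{\C\setminus D(z,r)}\frac{d\nu(\zeta)}{|z-\zeta|^2}\lesssim r^{\beta-1}.
\]
Since $\nu$ is finite, the first estimate with $r=1$ shows that $g$ is
everywhere defined and bounded. Given $z\neq w$, take $r=2|z-w|$. Then
$D(z,r)\subset D(w,2r)$, and $|w-\zeta|\geq\frac12|z-\zeta|$ for
$\zeta\notin D(z,r)$. Hence $|g(z)-g(w)|$ is at most
\[
\int_{D(z,r)}\frac{d\nu(\zeta)}{|z-\zeta|}
+\int_{D(w,2r)}\frac{d\nu(\zeta)}{|w-\zeta|}
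+r\int_{\C\setminus D(z,r)}\frac{d\nu(\zeta)}{|z-\zeta|^2}\lesssim r^\beta.
\]
Off $S$ we may differentiate under the integral sign, so $g$ is holomorphic
there. Finally, $zg(z)\to\nu(S)\in(0,\infty)$ as $z\to\infty$, so $g$ is not
constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
p=\frac2d=\frac{1+K}{1+\alpha K},\qquad q=2-\alpha p,\qquad\beta=\frac2q-1.
\]
Then $q-1=\frac{1-\alpha}{1+\alpha K}\in(0,1)$ and $p-1=K(q-1)$. In particular
$1<q\leq p$ and $0<\beta<1$.

Let $E=E_p$, so that $0<\cH^d(E)<\infty$ by Corollary \ref{measure}. By the
same corollary, the measure $\nu_q$ on $E_q$ has growth $2/q=1+\beta$. Let $g$
be its Cauchy transform, as in Lemma \ref{cauchy}, and let
\[
f=g\circ\phi_{p,q}.
\]
By Theorem \ref{sets}, $\phi_{p,q}$ is $K$-quasiconformal and maps
$\C\setminus E$ onto $\C\setminus E_q$, where $g$ is holomorphic. Thus $f$ is
$K$-quasiregular on $\C\setminus E$. By Theorem \ref{exponent} and Lemma
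\ref{cauchy}, $f\in\Lip_\alpha(\C)$, because
\[
\beta\cdot\frac qp=\frac{2-q}{p}=\alpha.
\]
But $f$ is bounded and nonconstant, so by (Q3) it is not quasiregular on $\C$.
Hence $E$ is nonremovable.
\end{proof}

\end{document}
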